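\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Seo's characterization]{A short proof of Seo's characterization of bi-Lipschitz embeddable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seo proved that a uniformly perfect, complete, doubling metric space embeds bi-Lipschitzly into Euclidean space if a closed subset embeds and the Whitney cubes of its complement embed locally uniformly. We give a short proof. We color the cubes and embed the union of each color class by one explicit formula. The space is then, up to closure, a finite union of embeddable sets. No cutoff functions are needed, and the verification of the co-Lipschitz condition does not split into a local and a large scale case. The target dimension obtained is independent of the bi-Lipschitz constants of the given embeddings.
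\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a metric space $(X,d)$ into $\R^n$ is an $L$-bi-Lipschitz embedding if
\[
L^{-1}d(x,x')\le |f(x)-f(x')|\le L\,d(x,x')\qquad\text{for all }x,x'\in X .
\]
A space with such an embedding is doubling. Assouad \cite{Assouad} showed that every doubling space embeds once its metric is snowflaked. The original metric need not embed, as the Heisenberg group shows \cite{Pansu,Semmes}. Seo found the following criterion, which reduces the embedding problem to a closed subset and to the Whitney cubes of its complement. The terminology is recalled in Section \ref{sec:prelim}.

\begin{thm}[Seo {\cite[Theorem 1.1]{Seo}}]\label{main}
Let $(X,d)$ be complete and uniformly perfect. Then $X$ embeds bi-Lipschitzly into a Euclidean space if and only if
\begin{enumerate}
\item $X$ carries a doubling measure $\mu$,
\item some closed set $Y\subset X$ has an $L_1$-bi-Lipschitz embedding into some $\R^{M_1}$, and
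\item $\Omega=X\setminus Y$ has uniformly Christ-local bi-Lipschitz embeddings, with some constant $L_2$, into some $\R^{M_2}$.
\end{enumerate}
The target dimension and the bi-Lipschitz constant are bounded in terms of the data of $X$, the doubling constant of $\mu$, and $M_1,M_2,L_1,L_2$.
\end{thm}

Seo used this theorem to embed the Grushin plane. Romney \cite{Romney} removed uniform perfectness by adapting her proof, and his version was applied to quasiconformal trees in \cite{DV}. Zolotov \cite[Theorem 3]{Zolotov} gave a direct proof of a version with balls in place of cubes.

These proofs follow a common plan. One first extends the embedding of $Y$ to a Lipschitz map on $X$. The extension separates two points only when their distance is much larger than their distances to $Y$, by a factor depending on $L_1$. For the other pairs one cuts off the local embeddings, moves their images away from the origin, and adds them up according to a coloring adapted to that factor. The co-Lipschitz bound is then checked in several regimes.

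In this paper we postpone all extensions to the last step. Let $f$ embed $Y$, let $h_Q$ embed the cube $Q$, and let $y_Q$ be a point of $Y$ near $Q$. Our main observation (Lemma \ref{class}) is that
\begin{equation}\label{formula}
x\longmapsto\bigl(f(y_Q),\ \dist(x,Y),\ h_Q(x)\bigr),\qquad x\in Q,
\end{equation}
is already bi-Lipschitz on any union of cubes that are separated by an \emph{absolute} constant, relative to their distances from $Y$. The first two entries locate the cube and the third locates the point within it. Finitely many such unions, together with $Y$, cover a dense subset of $X$, and a finite union of embeddable sets is embeddable. Since the separation constant is absolute, the target dimension does not depend on $L_1$ or $L_2$.

The other ingredients are known. The coloring goes back to Assouad and is used in all the proofs above, and the coordinate $\dist(\cdot,Y)$ appears in \cite{Seo}. Attaching to each cube a nearby point of $Y$ is the device of Whitney's extension theorem. The statement on finite unions is due to Lang and Plaut \cite[Theorem 3.2]{LP}, and we include its short proof. Eriksson-Bique \cite[Sections 2 and 3]{EB} also avoids cutoffs by defining maps on separated pieces and extending afterwards, for balls of one size and for annuli.

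Section \ref{sec:prelim} contains the definitions and the coloring lemma. Theorem \ref{main} is proved in Section \ref{sec:main}. In Section \ref{sec:app} we recover the versions of Romney and Zolotov and the embedding of the Grushin plane. Section \ref{sec:rem} comments on two questions from \cite{Seo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}
Balls $B(x,r)$ are open. A metric space is \emph{$D$-doubling} if every set of finite diameter $t$ is covered by at most $D$ sets of diameter at most $t/2$. A Borel measure $\mu$ is \emph{doubling} if $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for some $C$ and all balls. The space $X$ is \emph{$A$-uniformly perfect} if for all $x\in X$ and $0<r<\diam X$ some $x'$ satisfies $r/A\le d(x,x')\le r$.

We write $\|\cdot\|$ for the maximum norm on $\R^n$.

\begin{defn}
Let $L\ge1$. An \emph{$(n,L)$-embedding} of a metric space $Z$ is a map $f:Z\to\R^n$ with
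\[
d(x,x')\le\|f(x)-f(x')\|\le L\,d(x,x')\qquad\text{for all }x,x'\in Z .
\]
If one exists, $Z$ is \emph{$(n,L)$-embeddable}.
\end{defn}

An $(n,L)$-embedding is $\sqrt n\,L$-bi-Lipschitz for the Euclidean norm. Conversely, an $L$-bi-Lipschitz map into Euclidean $\R^n$, multiplied by $\sqrt n\,L$, is an $(n,\sqrt n\,L^2)$-embedding.

\subsection{Basic Theorems}
The proof of Theorem \ref{main} quotes only two results.

\begin{thm}[McShane \cite{McShane}]\label{mcshane}
If $Z\subset X$, every $L$-Lipschitz map $Z\to(\R^n,\|\cdot\|)$ extends to an $L$-Lipschitz map on $X$.
\end{thm}

For nonempty $Z$, each coordinate $u$ is extended by $x\mapsto\inf_{z\in Z}\,(u(z)+L\,d(x,z))$.

\begin{thm}\label{measure}
\begin{enumerate}
\item[(a)] A metric space with a doubling measure is $D$-doubling, where $D$ depends only on the doubling constant of the measure.
\item[(b)] Every complete doubling metric space carries a doubling measure.
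\end{enumerate}
\end{thm}

Part (a) is the usual volume count; see \cite[Chapter 10]{Heinonen}. Part (b) is due to Vol'berg and Konyagin \cite{VK} and to Luukkainen and Saksman \cite{LS}. As in \cite{Seo}, it serves only to show that condition (1) is necessary.

\subsection{Christ--Whitney Decomposition}
From now on $Y\subset X$ is closed and nonempty, and $\Omega=X\setminus Y$. We put
\[
\rho(x)=\dist(x,Y),\qquad r_Q=\dist(Q,Y)\quad\text{for }Q\subset\Omega .
\]
The function $\rho$ is $1$-Lipschitz and is positive on $\Omega$.

We first recall what condition (3) says. A \emph{Christ--Whitney decomposition} of $\Omega$ is a family of pairwise disjoint subsets of $\Omega$, called cubes, which covers $\mu$-almost all of $\Omega$. Each cube $Q$ has a center $z_Q$ and a generation $k\in\mathbb Z$ such that
\begin{equation}\label{CW}
\diam Q\le r_Q\le\frac{4C_1A}{\delta}\diam Q,\qquad
B(z_Q,a_0\delta^k)\subset Q\subset B(z_Q,C_1\delta^k).
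\end{equation}
Here $A$ is the constant of uniform perfectness and $\delta,a_0,C_1$ are the constants of Christ's dyadic cubes \cite{Christ}. These four numbers are the data of $X$. Note that \eqref{CW} presupposes $Y\ne\emptyset$. Condition (3) states that $\Omega$ has such a decomposition in which, for every cube $Q$, a certain union of nearby cubes $Q^{**}\supset Q$ has an $L_2$-bi-Lipschitz embedding into $\R^{M_2}$. The decomposition is thus supplied by the hypothesis. We shall use only the embeddings of the cubes themselves, and only the following properties of the family.

\begin{defn}\label{family}
Let $c>0$. A \emph{$c$-Whitney family} is a collection $\W$ of subsets of $\Omega$, with union dense in $\Omega$ and with marked points $z_Q\in Q$, such that
\begin{enumerate}
\item[(W1)] $\diam Q\le r_Q$ for all $Q\in\W$;
\item[(W2)] $d(z_Q,z_R)\ge c\min\{r_Q,r_R\}$ for all distinct $Q,R\in\W$.
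\end{enumerate}
Two distinct members $Q,R$ are \emph{neighbors} if there are $x\in Q$ and $x'\in R$ with
\begin{equation}\label{nbr}
d(x,x')<12\min\{\rho(x),\rho(x')\}.
\end{equation}
\end{defn}

Members may overlap, in which case they are neighbors. By (W1),
\begin{equation}\label{size}
0<r_Q\le\rho(x)\le 2r_Q\qquad\text{for }x\in Q .
\end{equation}

\begin{lemma}\label{color}
Let $\W$ be a $c$-Whitney family in a $D$-doubling space. Then $\W$ can be split into $N=N(D,c)$ classes, none of which contains two neighbors.
\end{lemma}

\begin{proof}
Fix $Q$, and let $R$ be a neighbor of $Q$, with $x,x'$ as in \eqref{nbr}. Since $\rho$ is $1$-Lipschitz, $1/13<\rho(x')/\rho(x)<13$. By \eqref{size} and (W1),
\[
r_Q/26<r_R<26r_Q,\qquad d(z_Q,z_R)\le r_Q+24r_Q+r_R\le 51r_Q .
\]
So the marked points of the neighbors of $Q$ form a set of diameter at most $102r_Q$, and by (W2) their mutual distances are at least $c\,r_Q/26$. Let $m$ be the least positive integer with $2^{-m}\cdot102<c/26$. Applying the doubling condition $m$ times shows that $Q$ has at most $D^m$ neighbors. Put $N=D^m+1$, well-order $\W$, and give each member the first color in $\{1,\dots,N\}$ not taken by an earlier neighbor.
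\end{proof}

\section{Bi-Lipschitz embeddable metric spaces}\label{sec:main}

Theorem \ref{main} will follow from the next statement, which involves neither a measure, nor completeness, nor uniform perfectness.

\begin{prop}\label{mainprop}
Let $X$ be $D$-doubling, let $Y\subset X$ be closed and nonempty, and let $\W$ be a $c$-Whitney family in $X\setminus Y$. Suppose that $Y$ is $(M_1,L)$-embeddable and that every $Q\in\W$ is $(M_2,L)$-embeddable. Then $X$ is $(n,120L)$-embeddable, where
\[
n=M_1+1+N(M_1+M_2+2)
\]
and $N=N(D,c)$ is the number from Lemma \ref{color}.
\end{prop}

\noindent{\bf Outline of Proof.}
In Subsection \ref{sub:class} we embed the union of one color class, and in Subsection \ref{sub:union} we combine finitely many embeddings. Subsection \ref{sub:global} puts the two together.

\subsection{Bi-Lipschitz Embedding of a Color Class}\label{sub:class}

\begin{lemma}\label{class}
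In the setting of Proposition \ref{mainprop}, suppose that $\V\subset\W$ contains no two neighbors. Then $\bigcup_{Q\in\V}Q$ is $(M_1+M_2+1,\,40L)$-embeddable.
\end{lemma}

\begin{proof}
Let $f$ be an $(M_1,L)$-embedding of $Y$. For $Q\in\V$, let $h_Q$ be an $(M_2,L)$-embedding of $Q$, translated so that $h_Q(z_Q)=0$, and choose $y_Q\in Y$ with $\dist(y_Q,Q)\le2r_Q$. By (W1) and \eqref{size},
\begin{equation}\label{small}
d(x,y_Q)\le3\rho(x),\qquad \|h_Q(x)\|\le L\rho(x)\qquad\text{for }x\in Q .
\end{equation}
The members of $\V$ are disjoint, so we may define
\[
G(x)=\bigl(f(y_Q),\ \rho(x),\ h_Q(x)\bigr)\qquad\text{for }x\in Q\in\V .
\]
Let $x\in Q$ and $x'\in R$, where $Q,R\in\V$, and write
\[
t=d(x,x'),\qquad s=|\rho(x)-\rho(x')|\le t,\qquad \Delta=\|G(x)-G(x')\| .
\]
We claim that $t/8\le\Delta\le5Lt$, so that $8G$ is the required embedding.

If $Q=R$, the first entries agree and $t\le\Delta\le Lt$. If $Q\ne R$, then \eqref{nbr} fails, and therefore
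\begin{equation}\label{sum}
\rho(x)+\rho(x')=s+2\min\{\rho(x),\rho(x')\}\le s+t/6 .
\end{equation}
With \eqref{small} and the triangle inequality, this gives
\begin{equation}\label{key}
|\,t-d(y_Q,y_R)\,|\le 3\rho(x)+3\rho(x')\le 3s+t/2 .
\end{equation}
Both $d(y_Q,y_R)$ and $s$ are at most $\Delta$, so \eqref{key} yields $t/2\le4\Delta$. In the other direction, \eqref{key} gives $\|f(y_Q)-f(y_R)\|\le 9Lt/2$, while \eqref{small} and \eqref{sum} give $\|h_Q(x)-h_R(x')\|\le 7Lt/6$. Hence $\Delta\le5Lt$.
\end{proof}

\subsection{Finite Unions}\label{sub:union}
The next lemma is the theorem of Lang and Plaut \cite[Theorem 3.2]{LP}, written for several sets at once.

\begin{lemma}\label{union}
Suppose that $Z_0\cup\dots\cup Z_N$ is dense in $X$ and that each $Z_j$ is $(n_j,K)$-embeddable. Then $X$ is $\bigl(\sum_j(n_j+1),\,3K\bigr)$-embeddable.
\end{lemma}

\begin{proof}
We may assume that no $Z_j$ is empty. By Theorem \ref{mcshane}, the embedding of $Z_j$ extends to a $K$-Lipschitz map $g_j:X\to\R^{n_j}$. The map
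\[
F(x)=\bigl(g_j(x),\ K\dist(x,Z_j)\bigr)_{j=0}^{N}
\]
is $K$-Lipschitz. Let $x\in Z_j$ and $x'\in X$, and put $\Delta=\|F(x)-F(x')\|$. Then $K\dist(x',Z_j)\le\Delta$. For every $z\in Z_j$,
\[
d(x,x')\le\|g_j(x)-g_j(z)\|+d(z,x')\le\Delta+(K+1)\,d(z,x').
\]
Taking the infimum over $z$ gives $d(x,x')\le3\Delta$. By density and continuity this holds for all $x,x'\in X$, so $3F$ is the required embedding.
\end{proof}

\subsection{Global Bi-Lipschitz Embedding}\label{sub:global}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $Z_0=Y$, and let $Z_1,\dots,Z_N$ be the unions of the classes given by Lemma \ref{color}. Together these sets are dense in $X$. By Lemma \ref{class}, we may apply Lemma \ref{union} with $K=40L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1)--(3). By Theorem \ref{measure}(a), $X$ is $D$-doubling. The cubes in (3) have dense union in $\Omega$, because $\Omega$ is open and balls have positive measure. They satisfy (W1) by \eqref{CW}. If $Q\ne R$ and $Q$ has generation $k$, then $z_R\notin Q$ and $\diam Q\le 2C_1\delta^k$, so \eqref{CW} gives
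\[
d(z_Q,z_R)\ge a_0\delta^k\ge c\,r_Q,\qquad c=\frac{a_0\delta}{8AC_1^2}.
\]
Thus the cubes form a $c$-Whitney family. Since $Q\subset Q^{**}$, Proposition \ref{mainprop} applies with $L=\max\{\sqrt{M_1}L_1^2,\sqrt{M_2}L_2^2\}$. It gives a $120\sqrt n\,L$-bi-Lipschitz embedding of $X$ into Euclidean $\R^n$, and $n$ depends only on $D$, $c$, $M_1$ and $M_2$.

Conversely, if $X$ embeds, then it is doubling, and (1) follows from Theorem \ref{measure}(b). Conditions (2) and (3) hold with $Y=X$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Other Forms of the Criterion}
The cubes used by Romney \cite{Romney} are disjoint, have dense union in $\Omega$, and satisfy
\[
B(z_Q,c_0\delta^k)\subset Q\subset B(z_Q,C_1\delta^k),\qquad
(a-2)C_1\delta^k\le r_Q\le aC_1\delta^{k-1}
\]
with $a\ge4$. They form a $c$-Whitney family with $c=c_0\delta/(aC_1)$, so Proposition \ref{mainprop} contains his version of Theorem \ref{main}. It also contains the embedding statement in \cite[Theorem 3]{Zolotov}, which reads as follows.

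\begin{cor}\label{balls}
Let $X$ be $D$-doubling, let $Y\subset X$ be closed and nonempty, and let $0<\theta\le1/3$. Suppose that $Y$ is $(M_1,L)$-embeddable and that $B(x,\theta\rho(x))$ is $(M_2,L)$-embeddable for every $x\notin Y$. Then $X$ is $(n,120L)$-embeddable, with $n=n(D,\theta,M_1,M_2)$.
\end{cor}

\begin{proof}
Take a maximal subset of $\Omega$ whose distinct points satisfy $d(z,z')\ge\theta\min\{\rho(z),\rho(z')\}$. By maximality, the balls $Q=B(z,\theta\rho(z))$ centered at its points cover $\Omega$. They satisfy
\[
\diam Q\le2\theta\rho(z)\le(1-\theta)\rho(z)\le r_Q\le\rho(z),
\]
so they form a $\theta$-Whitney family. Apply Proposition \ref{mainprop}.
\end{proof}

\subsection{The Grushin Plane}
The Grushin plane $\mathbb G$ is $\R^2$ with the Carnot--Carath\'eodory distance $d$ given by the length element $ds^2=du^2+u^{-2}dv^2$. It is known to be a doubling metric space; see \cite[Sections 3 and 4]{Romney}.

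\begin{thm}[Seo \cite{Seo}]
The space $\mathbb G$ embeds bi-Lipschitzly into a Euclidean space.
\end{thm}

\begin{proof}
Let $Y=\{u=0\}$, so that $\rho(u,v)=|u|$. For $\lambda\ne0$ and $\tau\in\R$, the map $(u,v)\mapsto(\lambda u,\lambda^2v+\tau)$ preserves $Y$ and multiplies distances by $|\lambda|$. Hence the metric on $Y$ is a constant multiple of $|v-v'|^{1/2}$. By Assouad's theorem \cite{Assouad}, the square root of a doubling metric embeds bi-Lipschitzly into a Euclidean space, so $Y$ embeds.

The same maps show that each ball $B(p,\rho(p)/3)$ with $p\notin Y$ is similar to $B=B((1,0),1/3)$. Two points of $B$ are at distance less than $2/3$, and any curve of length less than $2/3$ joining them stays in the strip $1/3<u<5/3$. The straight segment joining them stays in $2/3<u<4/3$. So on $B$ the metric $d$ lies between $3/5$ and $3/2$ times the Euclidean metric, and Corollary \ref{balls} applies.
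\end{proof}

\section{Questions and Remarks}\label{sec:rem}

Seo asked in \cite[Section 5]{Seo} whether uniform perfectness is needed, and Romney showed that it is not. In the present proof it enters only through the constant in \eqref{CW}. The doubling condition is used only to bound the number of colors.

She also asked for the least possible target dimension. The bounds in \cite{Seo,Romney,Zolotov} depend on the bi-Lipschitz constants of the given embeddings. Proposition \ref{mainprop} shows that this dependence is unnecessary: the dimension is at most $C(D,c)(M_1+M_2+1)$, and in the maximum norm the distortion grows only by an absolute factor. We have not tried to optimize the constants, and we do not determine the least dimension.

\end{document}
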